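\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{para}[thm]{}
\setlist[enumerate]{leftmargin=56pt,labelsep=8pt,itemsep=0pt,
label=\upshape{(\thethm.\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\coh}{\mathrm H}
\newcommand{\gp}{^{\mathrm{gp}}}
\newcommand{\ski}{\{1,\dots,k\}}
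\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\image}{Image}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title{Limiting mixed Hodge structures of a projective semistable
log smooth degeneration via a K\"ahler identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fujisawa's theorem on the limiting mixed Hodge
structure of a projective semistable log smooth degeneration, including the
weight filtrations of all faces of the monodromy cone. We write the first
differential of the weight spectral sequence with polynomial differential
operators. A pointwise identity for forms along a hypersurface then shows that
its Laplacian commutes with the monodromy. No product, trace map or
polarization has to be constructed.
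\end{abstract}

\tableofcontents

\section{Introduction}

A semistable log smooth degeneration is a log complex analytic space
$(X,\cM_X)$ over the log point $(\ast,\bN^k)$ which looks locally like the
central fiber of a map
\[
t_i=\prod_{\lambda\in\Lambda_i}x_\lambda \qquad (i=1,\dots,k),
\]
where the sets $\Lambda_i$ are disjoint (see Definition \ref{defn:ssls}).
The space $X$ need not be smoothable, and its irreducible components may be
singular. We write $\omega_{X/\ast}$ for the relative log de Rham complex
$\Omega_{X/\ast}(\log(\cM_X/\bN^k))$, and $F$ for its stupid filtration and
for the filtration induced on cohomology.

The purpose of this paper is to give a simpler proof of the following three
theorems of Fujisawa \cite[Theorems 1.1--1.3]{Fu}. In each of them,
$(X,\cM_X)\to(\ast,\bN^k)$ is a projective semistable log smooth degeneration
and $n$ is any integer.

\begin{thm}\label{thm:A}
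There is a limiting mixed Hodge structure on $\coh^n(X,\omega_{X/\ast})$ with
Hodge filtration $F$.
\end{thm}

As in \cite{Fu} and \cite{GG}, this means a $\bQ$-mixed Hodge structure whose
weight filtration is a shift of the monodromy weight filtration of a rational
nilpotent endomorphism. The next two theorems are more precise.

\begin{thm}[cf. Theorems \ref{thm:mhc} and \ref{thm:mono}]\label{thm:B}
The space $\coh^n(X,\omega_{X/\ast})$ carries nilpotent endomorphisms
$N_1,\dots,N_k$ and finite increasing filtrations $L(I)$, indexed by the
subsets $I\subset\ski$, with the following properties, where $L=L(\ski)$.
\begin{enumerate}
\item $L[n]$ and $F$ are the weight and Hodge filtrations of a $\bQ$-mixed
Hodge structure.
\item For any positive real numbers $c_i$, the monodromy weight filtration of
$\sum_{i\in I}c_iN_i$ is $L(I)$.
\end{enumerate}
\end{thm}

\begin{thm}[cf. Theorem \ref{thm:mono}]\label{thm:C}
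For any $I$ and any positive real numbers $c_i$, the monodromy weight
filtration of $\sum_{i=1}^kc_iN_i$ relative to $L(I)$ exists and equals $L$.
\end{thm}

Our $L(I)$ and $N_i$ are those of \cite{Fu}. We also recover the
$E_2$-degeneracy for $L(I)$ and the log hard Lefschetz theorem proved there
(Theorems \ref{thm:deg} and \ref{thm:hl}).

\begin{para}
The subject goes back to Steenbrink's work on semistable degenerations over a
disc \cite{St76} and on log deformations \cite{St95}; see also \cite{FN03} and
\cite{Fu14}. The comparison of the weight filtration with the monodromy rests
on the theory of polarized Hodge--Lefschetz modules of Saito
\cite[Section 4]{Sa} and of Guill\'en and Navarro Aznar \cite{GNA}. Other
approaches to parts of the one-parameter theory are given by Nakkajima
\cite{Na} and Chen \cite{Ch}. Several parameters are studied in \cite{Fu99},
\cite{Fu08} and \cite{GG}. For general $k$, the only earlier proof of Theorems
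\ref{thm:A}--\ref{thm:C} in full that we know is the one in \cite{Fu}. The
later theorem of Fujisawa and Nakayama on polarized log Hodge structures
\cite{FN23} uses Theorem \ref{thm:B} as an input.

The main task in \cite{Fu} is to polarize the $E_1$-term $V$ of the weight
spectral sequence compatibly with $d_1$. Sections 6--9 of that paper construct
a \v Cech type complex, a product and a trace map on it, a pairing of the
Steenbrink complex with values in it, and a theory of polarized multi-graded
Hodge--Lefschetz modules.
\end{para}

\begin{para}
We replace these constructions by a commutator calculation. Let $B$ be the
total cohomology of the normalized strata of $X$, with restriction maps
$\rho_i$, Gysin maps $\gamma_i$ and Lefschetz operator $\ell$. We embed $V$ in
$\bC[v_1,\dots,v_k,w_1,\dots,w_k]\otimes B$ so that
\[
d_1=\sum_i(v_i\rho_i-\partial_{w_i}\gamma_i),\qquad
2\pi\sqrt{-1}\,N_i=v_i\partial_{w_i}.
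\]
For the $L^2$ metric on $B$, a pointwise identity gives the adjoints
$\rho_i^\dagger=[\ell^\dagger,\gamma_i]$ and
$\gamma_i^\dagger=-[\ell^\dagger,\rho_i]$. For
$\mu=\sum c_iv_i\partial_{w_i}$ and a suitable metric on polynomials, the
K\"ahler identity
\[
[\mu,d_1^\dagger]=[\ell^\dagger,d_1]
\]
follows in one line. Hence $\mu$ commutes with the Laplacian of $d_1$, and the
$E_2$-term is an $\sltwo$-submodule of $V$. This proves Theorem \ref{thm:A}.
Applying the argument twice proves Theorems \ref{thm:B} and \ref{thm:C}.
\end{para}

\begin{para}
Several ingredients are borrowed. The complexes, filtrations, strata and
residues are those of \cite{St76}, \cite{St95}, \cite{Fu08} and \cite{Fu},
although we prove everything we need about them. The description of $d_1$ by
restriction and Gysin maps is classical for a simple normal crossing fiber
\cite{GNA}. The use of a finite dimensional Laplacian comes from
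\cite[Section 4]{GNA}, which follows ideas of Deligne and Saito. K\"ahler
identities for abstract polarized bigraded Hodge--Lefschetz modules appear in
K\"unnemann \cite{Ku}; see also \cite{AP}. Taking cohomology in two steps, and
killing the higher differentials by monodromy weights, follows
\cite[Section 10]{Fu}. The action of $\sltwo$ on $\bC[v,w]$ is the usual
Jordan--Schwinger model. Our contribution is to obtain the K\"ahler identity
directly from the geometry, for every $k$ and without a polarization.
\end{para}

\begin{para}
The paper is organized as follows. Section \ref{sec:prelim} recalls Deligne's
theorem on mixed Hodge complexes and proves three elementary lemmas. Besides
that theorem, we use only basic log geometry, harmonic theory on compact
K\"ahler manifolds, and finite dimensional representations of $\sltwo$.
Section \ref{sec:ssls} constructs the Steenbrink complex, Section
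\ref{sec:main} states the results in terms of it, and Section \ref{sec:mhc}
produces the mixed Hodge structures. The K\"ahler identity is proved in
Section \ref{sec:kahler} and applied in Section \ref{sec:proof}.
\end{para}

\section{Preliminaries}\label{sec:prelim}

\begin{notn}
We put $\tau=2\pi\sqrt{-1}$. The standard basis of $\bZ^k$ is $e_1,\dots,e_k$,
and $e=\sum e_i$. Inequalities in $\bZ^k$ are componentwise. We use
multi-index notation, with $|q|=\sum_iq_i$ and $|q_I|=\sum_{i\in I}q_i$.
Adjoints are denoted by $\dagger$.

All filtrations are finite, and $L[n]_m=L_{m-n}$. Let $N$ be a nilpotent
endomorphism preserving an increasing filtration $G$. Its monodromy weight
filtration relative to $G$ is the filtration $M$, unique if it exists, such
that $NM_m\subset M_{m-2}$ and
$N^l\colon\gr^M_{m+l}\gr^G_m\to\gr^M_{m-l}\gr^G_m$ is bijective for all $m$
and $l>0$. If $\gr^G_m=0$ for $m\ne0$, this is the monodromy weight filtration
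of $N$.
\end{notn}

\subsection*{Filtered complexes}

\begin{para}\label{para:sign}
For a complex $K$, let $K\langle m\rangle$ be the complex with
$K\langle m\rangle^n=K^{n+m}$ and the \emph{same} differential. We compute
hypercohomology by the Godement resolution, with total differential
$d_{\mathcal C}+(-1)^ad_K$ on $\mathcal C^a(K^b)$. With this convention,
$\langle m\rangle$ introduces no signs. Direct images of sheaves by finite
morphisms are omitted from the notation.
\end{para}

\begin{para}
Let $G$ be an increasing filtration on a complex. For $1\le s\le\infty$, the
part of the $E_s$-term with filtration index $m$ is
\begin{equation}\label{eq:Es}
\image\bigl(\coh^\ast(G_m/G_{m-s})\longrightarrow
\coh^\ast(G_{m+s-1}/G_{m-1})\bigr);
\end{equation}
see \cite[XV, \S1]{CE}.
\end{para}

\begin{para}\label{para:deligne}
A cohomological mixed Hodge complex $K$ on $X$ consists of bounded below
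filtered complexes $(K_\bQ,L)$ and $(K_\bC,L,F)$ of sheaves of $\bQ$- and
$\bC$-vector spaces, and a filtered quasi-isomorphism
$(K_\bQ\otimes\bC,L)\to(K_\bC,L)$. One requires that the spectral sequence of
$(R\Gamma(X,\gr^L_mK_\bC),F)$ degenerate at $E_1$ and make
$\coh^n(X,\gr^L_mK)$ a $\bQ$-Hodge structure of weight $n+m$, for all $m,n$.

By \cite[(8.1.9)]{De3}, $(\coh^n(X,K),L[n],F)$ is then a mixed Hodge
structure, and the spectral sequences for $F$ and $L$ degenerate at $E_1$ and
$E_2$ respectively. Mixed Hodge structures form an abelian category, on which
the graded pieces of the weight filtration are exact functors
\cite[(2.3.5)]{De2}.
\end{para}

\subsection*{Hypersurfaces in K\"ahler manifolds}

\begin{para}\label{para:kahler}
Let $(Z,\kappa)$ be a compact K\"ahler manifold of pure dimension and
$\varepsilon$ a local system of free $\bZ$-modules of rank one on $Z$. Its
local generators are unique up to sign. Hence
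$\varepsilon\otimes\varepsilon=\bZ$ canonically, and
$\varepsilon_\bC=\varepsilon\otimes\bC$ has a flat metric. The group
$\coh^j(Z,\varepsilon\otimes\bQ)$ is the anti-invariant part of the cohomology
of an unramified double cover, so classical Hodge theory
\cite[Chapters 5, 6, 8]{Vo} applies to it.

We give $\coh^\ast(Z,\varepsilon_\bC)$ the inner product
$(\eta,\zeta)=\int_Z\eta\wedge{\ast}\bar\zeta$ of harmonic representatives.
The operator $\ell=\kappa\wedge$ and its pointwise adjoint $\ell^\dagger$
preserve harmonic forms, and $h_0=[\ell,\ell^\dagger]$ acts on $\coh^j$ as
$j-\dim Z$.

Let $\iota\colon Z'\to Z$ be a holomorphic immersion of codimension one, with
$Z'$ compact. We equip $Z'$ with the pull-backs of $\kappa$ and $\varepsilon$.
The Gysin map $\iota_\ast$ on cohomology is defined by
$\int_Z\iota_\ast\eta\wedge\zeta=\int_{Z'}\eta\wedge\iota^\ast\zeta$.
\end{para}

\begin{lem}\label{lem:adjoint}
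On cohomology, $(\iota_\ast)^\dagger=-[\ell^\dagger,\iota^\ast]$ and
$(\iota^\ast)^\dagger=[\ell^\dagger,\iota_\ast]$.
\end{lem}

\begin{proof}
At a point of $Z'$, take an oriented orthonormal basis $\sigma_1,\sigma_2$ of
the real conormal plane, so that
$\kappa=\iota^\ast\kappa+\sigma_1\wedge\sigma_2$. Write a form on $Z$ at this
point as
\[
\zeta=\zeta_0+\zeta_1\wedge\sigma_1+\zeta_2\wedge\sigma_2
+\zeta_3\wedge\sigma_1\wedge\sigma_2
\]
with tangential $\zeta_0,\dots,\zeta_3$. Then
$\iota^\ast\ell^\dagger\zeta=\ell^\dagger\zeta_0+\zeta_3$ and
$\iota^\ast({\ast}\zeta)={\ast}\zeta_3$, where the operators on the right are
those of $Z'$. Therefore
\[
\iota^\ast({\ast}\zeta)
={\ast}(\iota^\ast\ell^\dagger\zeta-\ell^\dagger\iota^\ast\zeta).
\]
For harmonic forms $\eta$ on $Z'$ and $\zeta$ on $Z$, this gives
\[
(\iota_\ast\eta,\zeta)=\int_{Z'}\eta\wedge\iota^\ast({\ast}\bar\zeta)
=(\eta,\iota^\ast\ell^\dagger\zeta)_{L^2}-(\ell\eta,\iota^\ast\zeta)_{L^2}.
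\]
Each product on the right pairs a harmonic form with a closed form, so it
equals the product of their classes. This is the first formula.

Its adjoint reads $\iota_\ast=[\ell,T]$ with $T=(\iota^\ast)^\dagger$. The map
$T$ commutes with $\ell^\dagger$ and lowers $h_0$ by one. Thus
$[\ell^\dagger,\iota_\ast]=-[h_0,T]=T$.
\end{proof}

The next lemma is standard. We include the proof to fix the constant.

\begin{lem}\label{lem:gysin}
Suppose that $Z'$ is the normalization of a normal crossing divisor
$D\subset Z$. Consider the exact sequence
\[
0\to\Omega_Z\otimes\varepsilon\to W_1\Omega_Z(\log D)\otimes\varepsilon
\xrightarrow{\ \mathrm{res}\ }
(\Omega_{Z'}\otimes\varepsilon)\langle-1\rangle\to0,
\]
where $\mathrm{res}(\eta\wedge\dlog x)=\eta|_{x=0}$ for a local branch
$\{x=0\}$ of $D$. Its connecting map on $\coh^j(Z',\varepsilon_\bC)$ is
$-(-1)^j\tau\iota_\ast$.
\end{lem}

\begin{proof}
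A section $\zeta$ of the middle term, of degree $j+1$, defines a current
$[\zeta]$. By Cauchy's formula,
$d[\zeta]=[d\zeta]+(-1)^j\tau\iota_\ast\mathrm{res}\,\zeta$. Hence
$\zeta\mapsto([\zeta],\mathrm{res}\,\zeta)$ is a morphism to the complex of
pairs $(T,\eta)$ of a current on $Z$ and a smooth form on $Z'$, with
differential
\[
(T,\eta)\longmapsto(dT-(-1)^{\deg\eta}\tau\iota_\ast\eta,\ d\eta).
\]
It induces the usual fine resolutions of the two outer terms. So we may
compute the connecting map by applying this differential to $(0,\eta)$ with
$\eta$ closed.
\end{proof}

\subsection*{Laplacians}

\begin{lem}\label{lem:laplace}
Let $\delta,\mu,\ell$ be endomorphisms of a finite dimensional Hermitian space
such that
\[
\delta^2=0,\qquad[\mu,\delta]=[\ell,\delta]=0,\qquad
[\mu,\delta^\dagger]=[\ell^\dagger,\delta].
\]
Then $\Delta=\delta\delta^\dagger+\delta^\dagger\delta$ commutes with
$\mu,\mu^\dagger,\ell,\ell^\dagger$. So does the orthogonal projection onto
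the harmonic space $\kernel\Delta\simeq\kernel\delta/\image\delta$.
\end{lem}

\begin{proof}
We have
$[\mu,\Delta]=\delta[\ell^\dagger,\delta]+[\ell^\dagger,\delta]\delta
=[\ell^\dagger,\delta^2]=0$. The adjoint of the last hypothesis is
$[\ell,\delta^\dagger]=[\mu^\dagger,\delta]$, so $[\ell,\Delta]=0$ by
symmetry. Finally, $\Delta$ is self-adjoint and the projection is a polynomial
in $\Delta$.
\end{proof}

\section{Semistable log smooth degenerations}\label{sec:ssls}

\begin{defn}[{\cite[Definition 3.3]{Fu}}]\label{defn:ssls}
Let $f\colon(X,\cM_X)\to(\ast,\bN^k)$ be a log smooth morphism of fs log
complex analytic spaces, and let $t_i\in\Gamma(X,\cM_X)$ be the image of
$e_i$. We call $f$ a semistable log smooth degeneration if, for every
$x\in X$, there are a finite set $\Lambda=\coprod_{i=1}^k\Lambda_i$ and an
isomorphism $\cM_{X,x}/\cO^\ast_{X,x}\simeq\bN^\Lambda$ taking each $t_i$ to
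$\sum_{\lambda\in\Lambda_i}e_\lambda$. We call it projective if $X$ is. The
absolute log de Rham complex of $(X,\cM_X)$ is denoted by $\omega_X$.
\end{defn}

\begin{para}[\textbf{Local description}]\label{para:local}
Fix $x\in X$. Since $t_i$ maps to $0\in\cO_X$, no $\Lambda_i$ is empty. We can
therefore lift the $e_\lambda$ to $x_\lambda\in\cM_{X,x}$ so that
$t_i=\prod_{\lambda\in\Lambda_i}x_\lambda$. Put
$\xi_\lambda=\dlog x_\lambda$. The free module $\omega^1_{X/\ast,x}$ is
generated by the $\xi_\lambda$ and exact forms, and its fiber maps onto
$\bC^\Lambda/\bC^k$ by $\xi_\lambda\mapsto e_\lambda$, $dg\mapsto0$. So there
are functions $z_1,\dots,z_l$ vanishing at $x$ whose differentials form a
basis together with all but one of the $\xi_\lambda$ from each $\Lambda_i$.

Let $Y=\bC^\Lambda\times\bC^l$, with the log structure of the divisor
$D=\{\prod x_\lambda=0\}$. Near $x$, the $x_\lambda$ and $z_j$ define a strict
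morphism from $X$ to $\{t_1=\dots=t_k=0\}\subset Y$. It is an isomorphism on
relative log differentials and $X$ is log smooth, so it is log \'etale. Being
strict, it is a local isomorphism (\cite[(3.12), (3.8)]{Ka}, in the analytic
category). We call this a \emph{local model} centered at $x$. In it,
\[
\omega_X=\Omega_Y(\log D)\Big/\sum_it_i\,\Omega_Y(\log D),\qquad
\omega_{X/\ast}=\omega_X\Big/\sum_i\dlog t_i\wedge\omega_X .
\]

For $S\subset\Lambda$, put $Y_S=\{x_\lambda=0\text{ for }\lambda\in S\}$ and
$r(S)=(|S\cap\Lambda_i|)_i\in\bN^k$. We write $\xi_S$ and $e_S$ for the
exterior products of the $\xi_\lambda$ and of the $e_\lambda$ over
$\lambda\in S$, taken in the same order.
\end{para}

\begin{assump}
From now on $f$ is a projective semistable log smooth degeneration. By
\ref{para:local}, each connected component of $X$ has pure dimension. Treating
them separately, we assume that $X$ has pure dimension.
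\end{assump}

\begin{para}[\textbf{Strata}]\label{para:strata}
A free monoid has only one basis, so the $x_\lambda$ vanishing at a given
point are intrinsic up to units. For $r\ge e$, the spaces
$\coprod_{r(S)=r}Y_S$ therefore glue to a compact manifold $X_r$ of dimension
$\dim X-|r|+k$, with a finite immersion $X_r\to X$. Its points are the pairs
$(x,S)$, where $S$ is a subset of the basis of $\cM_{X,x}/\cO_{X,x}^\ast$ with
$r(S)=r$. The groups $\bZ e_S$ form a local system $\varepsilon_r$ on $X_r$.

The hypersurfaces $Y_{S\cup\{\lambda\}}\subset Y_S$ glue to a normal crossing
divisor $D_r\subset X_r$. Its normalization is $\coprod_iX_{r,i}$, where
$X_{r,i}$ consists of the triples $(x,S,\lambda)$ with
$\lambda\in\Lambda_i\setminus S$. We have maps
\begin{equation}\label{eq:corr}
X_r\xleftarrow{\ \iota\ }X_{r,i}\xrightarrow{\ \beta\ }X_{r+e_i},\qquad
\iota(x,S,\lambda)=(x,S),\quad\beta(x,S,\lambda)=(x,S\cup\{\lambda\}).
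\end{equation}
Here $\iota$ is an immersion of codimension one and $\beta$ is an unramified
covering of degree $r_i+1$. We identify $\iota^{-1}\varepsilon_r$ with
$\beta^{-1}\varepsilon_{r+e_i}$ by $e_S\mapsto e_\lambda\wedge e_S$.
\end{para}

\begin{defn}
Put $K_\bC=\omega_X$. For the rational structure we use the Koszul complex
(cf. \cite{St95}, \cite{Fu08}) in the form
\[
K_\bQ=\bigl(\sym_\bQ\cO_X/([1]-1)\bigr)\otimes_\bQ
\textstyle\bigwedge_\bQ(\cM_X\gp\otimes\bQ).
\]
Here $[g]$ is the generator of degree zero attached to $g\in\cO_X$. The
generator of degree one attached to $y\in\cM_X\gp$ is again written $\dlog y$,
so $\xi_S$ makes sense in both algebras. The differential of $K_\bQ$ is the
derivation with $d[g]=\dlog\exp(\tau g)$ and $d(\dlog y)=0$. The rules
$[g]\mapsto g$ and $\dlog y\mapsto\tau^{-1}\dlog y$ define a morphism of
differential graded algebras $\psi\colon K_\bQ\to K_\bC$.

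Let $R$ be $\bQ$ or $\bC$, and $I\subset\ski$. A germ of $\cM_X\gp$ is a unit
times a Laurent monomial in the $x_\lambda$. Let $W(I)_m\subset K_R$ be the
subsheaf whose stalks are generated over $K_R^0$ by the products
$\dlog y_1\wedge\dots\wedge\dlog y_s$ in which at most $m$ of the $y_j$
involve a variable from $\bigcup_{i\in I}\Lambda_i$. We write
$W(i)=W(\{i\})$ and $W=W(\ski)$. Multiplication by $\dlog t_i$ raises $W(I)$
by one if $i\in I$, and preserves it otherwise.
\end{defn}

\begin{defn}\label{defn:A}
With indeterminates $u_1,\dots,u_k$, the Steenbrink complex is
\[
A_R=\bigoplus_{q\in\bN^k}u^q\Bigl(K_R\Big/\sum_iW(i)_{q_i}\Bigr)
\langle k\rangle,
\quad\text{with differential}\quad d+\sum_iu_i\dlog t_i\wedge{}.
\]
Let $L(I)_mA_R$ be the sum over $q$ of the images of
$u^qW(I)_{m+2|q_I|+|I|}$, and put $L=L(\ski)$. Let $F^sA^n_\bC$ be the sum of
the terms with $|q|\le n-s$. These are filtrations by subcomplexes, and
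$u_i\dlog t_i\wedge$ lowers $L$ by one. The formula
$\alpha(u^q\eta)=\tau^{|q|+k}u^q\psi(\eta)$ defines a morphism of complexes
$\alpha\colon A_\bQ\to A_\bC$ preserving every $L(I)$. We write $A$ for
$(A_\bQ,A_\bC,\alpha)$.

Multiplication by $u_i$ is an endomorphism $\nu_i$ of $A_R$. It lowers $L(I)$
by two if $i\in I$, and preserves it otherwise. We have
$\alpha\nu_i=\tau\nu_i\alpha$.
\end{defn}

On stalks, a single decomposition splits all these filtrations.

\begin{lem}\label{lem:stalk}
In a local model centered at $x$, we have, as graded vector spaces,
\[
A_{R,x}=\bigoplus_{q,S}u^q\,(C_{R,S}\wedge\xi_S)\langle k\rangle,
\]
where the sum runs over the pairs $(q,S)$ with $p:=r(S)-q-e\ge0$. Each
$(C_{R,S},d)$ is a resolution of $R$, and $C_{\bC,S}=\Omega_{Y_S,x}$. The
subspace $L(I)_m$ is the sum of the terms with $|p_I|-|q_I|\le m$.
\end{lem}

\begin{proof}
Choose a $\bQ$-linear complement $T$ of $\bQ$ in $\cO_{X,x}$. The exponential
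and the $x_\lambda$ identify $\cM\gp_{X,x}\otimes\bQ$ with
$T\oplus\bQ^\Lambda$. Hence $K_{\bQ,x}=\bigoplus_SC_{\bQ,S}\wedge\xi_S$, where
$C_{\bQ,S}=\sym T\otimes\bigwedge T$ is a polynomial de Rham complex. It
resolves $\bQ$.

Regard forms on $Y_S$ as forms on $Y$ through the coordinate projection. Then
\[
\Omega_Y(\log D)_x=\bigoplus_{S\subset\Lambda}\Omega_{Y_S,x}\wedge\xi_S .
\]
Indeed, expand in power series, and assign a term
$(\text{form in }z)\wedge\prod x_\lambda^{a_\lambda}\,\xi_{S'}$ to the set
$S=\{\lambda\in S'\mid a_\lambda=0\}$. Multiples of $t_i$ lie in the sum of
the terms with $S\cap\Lambda_i=\emptyset$.

For both values of $R$, the subspace $W(I)_m$ is the image of the sum of the
terms with $|r(S)_I|\le m$. So dividing by $\sum_iW(i)_{q_i}$ leaves exactly
the terms with $r(S)\ge q+e$. Finally,
$|r(S)_I|-2|q_I|-|I|=|p_I|-|q_I|$.
\end{proof}

\begin{lem}\label{lem:theta}
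The map $\theta\colon(\omega_{X/\ast},F)\to(A_\bC,F)$ given by
$\theta(\eta)=u^0\,\eta\wedge\dlog t_1\wedge\dots\wedge\dlog t_k$ is a
filtered quasi-isomorphism.
\end{lem}

\begin{proof}
It is a morphism of filtered complexes. On $\gr_F$, the differential of the
source is zero and that of the target is $\sum u_i\dlog t_i\wedge$. We work at
the center $x$ of a local model. For $\Gamma\subset\Lambda$, let
$\cO^\Gamma\subset\cO_{Y,x}$ consist of the series in whose monomials
$x_\lambda$ is absent exactly when $\lambda\in\Gamma$. Then
\[
\Omega_Y(\log D)_x=\bigoplus_\Gamma\cO^\Gamma\otimes
\textstyle\bigwedge(dz_1,\dots,dz_l)\otimes Q_1\otimes\dots\otimes Q_k,
\]
where $Q_i$ is the exterior algebra over $\bC$ on the $\xi_\lambda$ with
$\lambda\in\Lambda_i$. On the term $\Gamma$, the filtration $W(i)$ comes from
the filtration $W$ of $Q_i$ by the number of factors $\xi_\lambda$ with
$\lambda\in\Gamma$. Thus $\gr_F\theta$ is a direct sum over $\Gamma$.

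If $\Gamma$ misses some $\Lambda_i$, the corresponding source and target are
zero. Otherwise the map is, up to sign, the tensor product of an identity map
and the $k$ maps
\begin{equation}\label{eq:res}
Q_i/\vartheta Q_i\xrightarrow{\ \vartheta\ }
\bigl[\,Q_i/W_0\xrightarrow{\ \vartheta\ }Q_i/W_1
\xrightarrow{\ \vartheta\ }\cdots\bigr],\qquad
\vartheta=\dlog t_i=\sum_{\lambda\in\Lambda_i}\xi_\lambda .
\end{equation}
Replacing one generator $\xi_\lambda$ with $\lambda\in\Gamma\cap\Lambda_i$ by
$\vartheta$ does not change $W$. If $Q'$ is the algebra on the other
generators, then
\[
Q_i/W_m=Q'/W_m\oplus\vartheta\,(Q'/W_{m-1}).
\]
The differential maps the first summand for $m$ isomorphically onto the second
summand for $m+1$. Only the second summand for $m=0$ remains, and it is
$\vartheta Q'\simeq Q_i/\vartheta Q_i$. So \eqref{eq:res} is a
quasi-isomorphism, and the K\"unneth formula completes the proof.
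\end{proof}

\begin{rmk}
Multiplication by $(-1)^{kn}$ in degree $n$ identifies $A_\bC$ and $\theta$
with the objects so named in \cite{Fu}. It respects $L(I)$, $F$ and $\nu_i$.
\end{rmk}

\section{Main results}\label{sec:main}

Let $I\subset\ski$ and $c\in(\bR_{>0})^k$ be arbitrary. Let $N_i$ be the
endomorphism of $\coh^n(X,A_\bC)$ induced by $\nu_i$. We put
$N_I(c)=\sum_{i\in I}c_iN_i$ and $N(c)=\sum_{i=1}^kc_iN_i$.

\begin{thm}\label{thm:mhc}
For all $a\le b$, the subquotient $L(I)_bA/L(I)_aA$, with the filtrations
induced by $L$ and $F$, is a cohomological mixed Hodge complex. In particular,
so is $A$.
\end{thm}

\begin{thm}\label{thm:deg}
The spectral sequence of $(R\Gamma(X,A_\bC),L(I))$ has $E_2=E_\infty$.
\end{thm}

\begin{thm}\label{thm:mono}
For all integers $m$, $n$ and $l>0$, the following maps are bijective:
\begin{align}
N_I(c)^l&\colon\gr^{L(I)}_l\coh^n(X,A_\bC)
\longrightarrow\gr^{L(I)}_{-l}\coh^n(X,A_\bC),\label{eq:abs}\\
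N(c)^l&\colon\gr^L_{m+l}\gr^{L(I)}_m\coh^n(X,A_\bC)
\longrightarrow\gr^L_{m-l}\gr^{L(I)}_m\coh^n(X,A_\bC).\label{eq:rel}
\end{align}
\end{thm}

\begin{thm}[Log hard Lefschetz theorem]\label{thm:hl}
Let $c_1(\cL)\in\coh^2(X,\bC)$ be the Chern class of an ample invertible sheaf
$\cL$. For $l>0$, the cup product with $c_1(\cL)^l$ maps
$\coh^{\dim X-l}(X,\omega_{X/\ast})$ isomorphically onto
$\coh^{\dim X+l}(X,\omega_{X/\ast})$.
\end{thm}

\begin{para}
These results contain the theorems of the introduction. Lemma \ref{lem:theta}
identifies $(\coh^n(X,\omega_{X/\ast}),F)$ with $(\coh^n(X,A_\bC),F)$. Each
$N_i$ lowers $L$ by two, so it is nilpotent. Theorem \ref{thm:B} follows from
Theorem \ref{thm:mhc}, \ref{para:deligne} and \eqref{eq:abs}, and Theorem
\ref{thm:C} follows from \eqref{eq:rel}. Since $\tau\sum_iN_i$ is rational by
Definition \ref{defn:A}, Theorem \ref{thm:B} gives Theorem \ref{thm:A}.
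\end{para}

\section{Proof of Theorem \ref{thm:mhc}}\label{sec:mhc}

\begin{para}[\textbf{Residues}]
For $r\ge e$, we define
\[
\res_r\colon\omega_X\longrightarrow
(\Omega_{X_r}(\log D_r)\otimes\varepsilon_r)\langle-|r|\rangle
\]
on the branch $Y_S$ of $X_r$ as follows. Expand a form in the basis of
monomials in the $\xi_\lambda$ and $dz_j$, write the part divisible by $\xi_S$
as $\eta\wedge\xi_S$, and take $\eta|_{Y_S}\otimes e_S$.

This does not depend on the local model. Indeed, the subbundle
$\Omega^1_{Y_S}(\log D_r)$ of $\omega^1_X\otimes\cO_{Y_S}$ is spanned by the
exact forms and the $\xi_\lambda$ with $\lambda\notin S$. This subbundle, and
the classes modulo it of the $\xi_\lambda$ with $\lambda\in S$, do not change
when the $x_\lambda$ are multiplied by units.

For $\lambda\in S$, the form $dx_\lambda=x_\lambda\xi_\lambda$ vanishes in
$\omega^1_X\otimes\cO_{Y_S}$. Hence $\res_r$ commutes with $d$. For the same
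reason, its component on $Y_S$ kills $\Omega_{Y_{S'},x}\wedge\xi_{S'}$ unless
$S\subset S'$, in which case it is
\begin{equation}\label{eq:residue}
\eta\wedge\xi_{S'\setminus S}\wedge\xi_S\longmapsto
\eta\wedge\xi_{S'\setminus S}\otimes e_S .
\end{equation}
So $\res_r$ sends $W_{|r|+s}$ to $W_s$, and it factors through
$\omega_X/\sum_iW(i)_{q_i}$ when $r\ge q+e$.
\end{para}

\begin{proof}[Proof of Theorem \textup{\ref{thm:mhc}}]
The differential of $\gr^L_mA_R$ is induced by $d$ alone. By Lemma
\ref{lem:stalk} and \eqref{eq:residue}, the residues give an isomorphism of
complexes
\begin{equation}\label{eq:gr}
\gr^L_mA_\bC\simeq\bigoplus_{\substack{p,q\in\bN^k\\|p|-|q|=m}}
u^q\,(\Omega_{X_r}\otimes\varepsilon_r)\langle-|p|-|q|\rangle,
\qquad r=p+q+e.
\end{equation}
In the term $(p,q)$, the subcomplex $F^s$ consists of the forms on $X_r$ of
degree at least $s-|p|$.

By Lemma \ref{lem:stalk} again, the $u^q$-part of $\gr^L_mA_\bQ$ is a
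resolution of its sheaf of cocycles of lowest degree, and the elements
$u^q\xi_S$ form a basis of each stalk of this sheaf. Under $\alpha$ and
\eqref{eq:gr}, such an element goes to
$\tau^{|q|+k-|S|}u^qe_S=\tau^{-|p|}u^qe_S$. Thus $\alpha\otimes\bC$ is a
filtered quasi-isomorphism for $L$, and
\begin{equation}\label{eq:E1}
\coh^n(X,\gr^L_mA)\simeq\bigoplus_{|p|-|q|=m}
u^q\,\coh^{n-|p|-|q|}(X_r,\varepsilon_r\otimes\bQ)(-|p|),
\end{equation}
compatibly with $F$ and the rational structures. The $X_r$ are finite over
$X$, hence projective. By \ref{para:kahler}, the spectral sequence for $F$
degenerates at $E_1$, and \eqref{eq:E1} is a Hodge structure of weight
$n-|p|-|q|+2|p|=n+m$.

The decomposition of Lemma \ref{lem:stalk} splits $L(I)$, $L$ and $F$
simultaneously. Passing to $L(I)_bA/L(I)_aA$ therefore only restricts the sums
to $a<|p_I|-|q_I|\le b$, and the same argument applies.
\end{proof}

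\section{A K\"ahler identity on $V$}\label{sec:kahler}

\begin{para}\label{para:B}
Fix an ample invertible sheaf $\cL$, and embed $X$ in a projective space by a
power of it. The manifolds $X_r$ and $X_{r,i}$ are immersed in this space. A
multiple of the Fubini--Study form thus gives K\"ahler forms on all of them,
which represent the pull-backs of $c_1(\cL)$ and are compatible with the maps
\eqref{eq:corr}. Put
\[
B_r=\coh^\ast(X_r,\varepsilon_r\otimes\bC),\qquad B=\bigoplus_{r\ge e}B_r,
\]
with the inner product and the operators $\ell$, $h_0$ of \ref{para:kahler},
the sum being orthogonal. From \eqref{eq:corr} we obtain
\[
\rho_i=\beta_\ast\iota^\ast\colon B_r\to B_{r+e_i},\qquad
\gamma_i=\iota_\ast\beta^\ast\colon B_{r+e_i}\to B_r,
\]
where $\beta_\ast$ is summation over the fibers. We set $\gamma_i=0$ on $B_r$
when $r_i=1$.

As $\beta$ is a finite covering and a local isometry, $\beta^\ast$ and
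$\beta_\ast$ preserve harmonic forms, are mutually adjoint, and commute with
$\ell$ and $\ell^\dagger$. Hence $\rho_i$ and $\gamma_i$ commute with $\ell$,
and Lemma \ref{lem:adjoint} gives
\begin{equation}\label{eq:adj}
\rho_i^\dagger=[\ell^\dagger,\gamma_i],\qquad
\gamma_i^\dagger=-[\ell^\dagger,\rho_i].
\end{equation}
\end{para}

\begin{defn}
With indeterminates $v_1,\dots,v_k,w_1,\dots,w_k$, we define the finite
dimensional space
\[
V=\bigoplus_{p,q\in\bN^k}v^qw^p\otimes B_{p+q+e}\ \subset\ \bC[v,w]\otimes B.
\]
It is preserved by $\ell$, $\ell^\dagger$, $h_0$ and by the operators
\[
\delta_i=v_i\rho_i-\partial_{w_i}\gamma_i,\qquad
\mu_i=c_iv_i\partial_{w_i},\qquad
h_i=w_i\partial_{w_i}-v_i\partial_{v_i}\qquad(1\le i\le k).
\]
Their sums over $i\in I$ are denoted by $\delta_I$, $\mu_I$, $h_I$, and we
drop the subscript when $I=\ski$. Let $L(I)_mV$ be the sum of the eigenspaces
of $h_I$ with eigenvalue at most $m$.
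\end{defn}

\begin{prop}\label{prop:E1}
The $E_1$-term $\bigoplus_{m,n}\coh^n(X,\gr^L_mA_\bC)$ can be identified with
$V$ so that the following hold.
\begin{enumerate}
\item\label{it:grading} The term $(m,n)$ is the subspace where $h=m$ and
$h_0=n-\dim X$, and the two filtrations $L(I)$ agree.
\item\label{it:ops} The map $\tau c_i\nu_i$ induces $\mu_i$, and the cup
product with $c_1(\cL)$ induces $\ell$.
\item\label{it:d} The differential $d_1$ is $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\eta\in B_r$ of degree $j$ and $r=p+q+e$, we identify the element
$u^q\eta$ of the complexification of \eqref{eq:E1} with
\begin{equation}\label{eq:ident}
(-1)^{j|r|}\,\tau^{|p|}\,\frac{v^qw^p}{p!}\otimes\eta\ \in V.
\end{equation}
On this element $h_i=p_i-q_i$ and $h_0=j+|p|+|q|-\dim X$, which gives
\ref{it:grading}. The map $\nu_i$ sends $u^q\eta$ to $u^{q+e_i}\eta$ if
$p_i>0$ and to zero otherwise. This gives the first part of \ref{it:ops}, and
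the second holds by the choice of the K\"ahler forms.

Since $u_i\dlog t_i\wedge$ lowers $L$ by one, $d_1$ is the sum of the maps
induced by the $u_i\dlog t_i\wedge$ on $\gr^L$ and of the connecting map for
the differential $d$ alone. For a local holomorphic form $\zeta$ on $Y_S$, we
have
\[
\dlog t_i\wedge\zeta\wedge\xi_S=(-1)^{\deg\zeta}
\sum_{\lambda\in\Lambda_i\setminus S}\zeta\wedge\xi_\lambda\wedge\xi_S .
\]
The residue of $\zeta\wedge\xi_\lambda\wedge\xi_S$ on $Y_{S\cup\{\lambda\}}$
is $\zeta|_{Y_{S\cup\{\lambda\}}}\otimes(e_\lambda\wedge e_S)$. With the sign
$(-1)^a$ of \ref{para:sign}, where $a+\deg\zeta=j$, we see that
$u_i\dlog t_i\wedge$ induces $(-1)^ju_i\rho_i$.

The connecting map for $d$ preserves $q$. To find its component with values in
$u^qB_r$, where $r\ge q+e$, we use the filtered morphism $\res_r$ on
$\omega_X/\sum_iW(i)_{q_i}$. On $\gr^W_{|r|}$, it is the projection to the
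term $r$. On $\gr^W_{|r|+1}$, we compose it with the map $\mathrm{res}$ of
Lemma \ref{lem:gysin} for $D_r\subset X_r$. By \eqref{eq:residue}, a section
$\zeta\otimes(e_\lambda\wedge e_S)$ on $Y_{S\cup\{\lambda\}}$ then goes to
$\zeta\otimes e_S$ on the branch $(S,\lambda)$ of $\coprod_iX_{r,i}$. So the
composite is $\beta^\ast$ on each term $r+e_i$, and it is zero on the other
terms. By Lemma \ref{lem:gysin} and the naturality of connecting maps, the
required component is $-(-1)^j\tau\gamma_i$ on classes of degree $j$ in
$u^qB_{r+e_i}$, and zero on the other terms. Altogether,
\[
d_1(u^q\eta)=(-1)^j\Bigl(\sum_iu^{q+e_i}\rho_i\eta
-\tau\sum_{i\,:\,p_i>0}u^q\gamma_i\eta\Bigr).
\]
Both $\rho_i$ and $\gamma_i$ preserve the parity of $j$ and change $|r|$ by
one. So \eqref{eq:ident} turns this formula into \ref{it:d}.
\end{proof}

\begin{para}
We give $\bC[v,w]$ the inner product for which the monomials are orthogonal
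and
\[
\|v^qw^p\|^2=p!\,q!\,c^{p-q}.
\]
This is where the positivity of the $c_i$ is used. The adjoint of $v_i$ is
$c_i^{-1}\partial_{v_i}$, and that of $\partial_{w_i}$ is $c_i^{-1}w_i$. On
$\bC[v,w]\otimes B$ we therefore have
\[
\delta_i^\dagger=c_i^{-1}(\partial_{v_i}\rho_i^\dagger-w_i\gamma_i^\dagger),
\qquad\mu_i^\dagger=c_i^{-1}w_i\partial_{v_i}.
\]
These operators preserve $V$, so they are also the adjoints on $V$. Since
$[\mu_i^\dagger,\mu_i]=h_i$, the triple $(\mu_I^\dagger,h_I,\mu_I)$ defines an
action of $\sltwo$ on $V$ with lowering operator $\mu_I$. The triple
$(\ell,h_0,\ell^\dagger)$ defines another one.
\end{para}

\begin{prop}[K\"ahler identity]\label{prop:kahler}
Every $\delta_i$ commutes with $\ell$ and with $\mu_1,\dots,\mu_k$. Moreover,
\[
[\mu_i,\delta_i^\dagger]=[\ell^\dagger,\delta_i],\qquad
[\mu_i,\delta_{i'}^\dagger]=0\quad(i\ne i').
\]
\end{prop}

\begin{proof}
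The operator $v_i\partial_{w_i}$ commutes with $v_i$, with $\partial_{w_i}$,
with the operators in the other variables and with those on $B$. Also, $\ell$
commutes with $\rho_i$ and $\gamma_i$. This proves all the vanishing
statements. Finally, \eqref{eq:adj} gives
\[
[\mu_i,\delta_i^\dagger]
=[v_i\partial_{w_i},\ \partial_{v_i}\rho_i^\dagger-w_i\gamma_i^\dagger]
=-\partial_{w_i}\rho_i^\dagger-v_i\gamma_i^\dagger
=[\ell^\dagger,\ v_i\rho_i-\partial_{w_i}\gamma_i].\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:deg}, \ref{thm:mono} and \ref{thm:hl}}
\label{sec:proof}

Put $J=\ski\setminus I$, and let $E_s(V)$ be the spectral sequence of the
complex $(V,\delta)$ filtered by $L(I)$. The operators $\mu_J$ and $\ell$ act
on it, and so does $\mu_I$, which lowers the filtration index by two. Since
$\delta$ is homogeneous for $h$ and $h_0$, these gradings pass to every
$E_s(V)$. We let $h_I$ act by the filtration index, and $h_J$ as $h-h_I$.

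\begin{lem}\label{lem:V}
The actions of $\sltwo$ on $V$ attached to $\mu_I$, $\mu_J$ and $\ell$
preserve a subspace $V_2$ which is isomorphic to $E_2(V)$, compatibly with
$\mu_I,\mu_J,\ell$ and $h_I,h_J,h_0$. Moreover, $E_2(V)=E_\infty(V)$.
\end{lem}

\begin{proof}
In $\delta=\delta_J+\delta_I$, the first term preserves $h_I$ and the second
lowers it by one. So $V$ is a double complex, $E_1(V)=\coh(V,\delta_J)$, and
the differential of $E_1(V)$ is induced by $\delta_I$.

By Proposition \ref{prop:kahler}, Lemma \ref{lem:laplace} applies to
$(\delta_J,\mu_J,\ell)$, while $\mu_I$ commutes with $\delta_J$ and
$\delta_J^\dagger$. Hence the orthogonal projection $P$ onto the harmonic
space $V_1\simeq E_1(V)$ of $\delta_J$ commutes with $\mu_I,\mu_J,\ell$ and
their adjoints.

The differential of $E_1(V)$ becomes $P\delta_I$ on $V_1$, with adjoint
$P\delta_I^\dagger$. Multiplying the relations of Proposition
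\ref{prop:kahler} by $P$, we find that Lemma \ref{lem:laplace} applies to
$(P\delta_I,\mu_I,\ell)$ on $V_1$, while $\mu_J$ commutes with $P\delta_I$ and
its adjoint. The harmonic space $V_2\simeq E_2(V)$ of $P\delta_I$ is therefore
stable under $\mu_I,\mu_J,\ell$ and their adjoints. This proves the first
claim.

Suppose that $s\ge2$ and $E_s(V)=E_2(V)$. The differential $d_s$ lowers $h_I$
by $s$ and $h$ by one, so it raises $h_J$ by $s-1>0$. It also commutes with
$\mu_J$. In the finite dimensional $\sltwo$-module $\operatorname{End}(V_2)$,
it is thus a vector of positive weight killed by the lowering operator. Hence
$d_s=0$, and the second claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{thm:deg}},
\textup{\ref{thm:mono}} and \textup{\ref{thm:hl}}]
By Theorem \ref{thm:mhc}, \ref{para:deligne} and Proposition \ref{prop:E1},
\[
\gr^L\coh^\ast(X,L(I)_bA_\bC/L(I)_aA_\bC)\simeq
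\coh(L(I)_bV/L(I)_aV,\ \delta),
\]
naturally in $a\le b$. Let $E_s(A)$ be the spectral sequence of
$(R\Gamma(X,A_\bC),L(I))$. Formula \eqref{eq:Es} expresses its terms as images
of morphisms of mixed Hodge structures, and $\gr^L$ commutes with such images.
Therefore
\[
\gr^LE_s(A)\simeq E_s(V)\qquad(1\le s\le\infty).
\]
By Lemma \ref{lem:V}, $E_2(A)$ and $E_\infty(A)$ have the same dimension. This
proves Theorem \ref{thm:deg}.

For $s=\infty$, we obtain an identification of
\[
\gr^L_{m+m'}\gr^{L(I)}_m\coh^n(X,A_\bC)
\]
with the subspace of $V_2$ on which $(h_I,h_J,h_0)=(m,m',n-\dim X)$. By
naturality and \ref{it:ops}, the maps induced by $\tau N_I(c)$, $\tau N_J(c)$
and $c_1(\cL)$ correspond to $\mu_I$, $\mu_J$ and $\ell$.

The three actions of $\sltwo$ on $V_2$ commute. For each of them, the $l$-th
powers of the raising and lowering operators are isomorphisms between the
spaces of weights $-l$ and $l$. For $\mu_I$, this shows that \eqref{eq:abs} is
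bijective on $\gr^L$, and hence bijective. For $\mu_J$, it shows that
\eqref{eq:rel} is bijective, because $N(c)$ and $N_J(c)$ induce the same
endomorphism of $\gr^{L(I)}_m$. This proves Theorem \ref{thm:mono}. For
$\ell$, together with Lemma \ref{lem:theta}, it gives Theorem \ref{thm:hl}.
\end{proof}

\begin{rmk}
In the proofs of Theorems \ref{thm:A}--\ref{thm:C}, projectivity served only
to make the manifolds $X_r$ and $X_{r,i}$ compact, with K\"ahler forms
compatible with \eqref{eq:corr}. These theorems therefore hold whenever $X$ is
a compact K\"ahler space.
\end{rmk}

\end{document}
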